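# Hochschild cohomology of relation extensions in degrees one and two, and the brick conjecture for cluster-tilted algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ have global dimension at most two, let $E=\operatorname{Ext}^2_C(DC,C)$, and let $B=C\ltimes E$. We extend the exact sequences of Assem, Gatica, Schiffler and Taillefer to non-triangular $C$ and to degree two, and we split the degree one sequence as a sequence of Lie algebras. For tilted $C$ we prove the conjecture of Assem, Bustamante, Igusa and Schiffler that $E$ is a direct sum of pairwise orthogonal bricks. We obtain closed formulas for $\mathrm{HH}^1$ and $\mathrm{HH}^2$ of every cluster-tilted algebra.

## 1. Introduction

The field $k$ is algebraically closed, of any characteristic. Algebras are basic and finite dimensional, modules are right modules, $D=\operatorname{Hom}_k(-,k)$ and $\otimes=\otimes_k$.

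Let $\operatorname{gl.dim}C\le2$ and $E=\operatorname{Ext}^2_C(DC,C)$. The trivial extension $B=C\ltimes E$ is the *relation extension* of $C$. The cluster-tilted algebras are exactly the relation extensions of tilted algebras [ABS]. Restricting cochains to $C$ and projecting their values to $C$ gives maps $\varphi^j:\mathrm{HH}^j(B)\to\mathrm{HH}^j(C)$.

### Previous results

The main theorem of Assem, Gatica, Schiffler and Taillefer [AGST, Theorem B] gives, for **triangular** $C$, exact sequences of vector spaces
$$0\to H^j(B,E)\to \mathrm{HH}^j(B)\xrightarrow{\varphi^j}\mathrm{HH}^j(C)\to0\qquad(j=0,1).$$
Moreover $H^1(B,E)\cong H^1(C,E)\oplus\operatorname{End}_{C^e}E$. The sequences were extended to direct summands of $E$ in [AGS].

For tilted $C$, the degree one sequence is due to Assem, Bustamante, Igusa and Schiffler, who posed the following conjecture about its kernel.

> **Conjecture** [ABIS, 4.6]. If $C$ is tilted, the indecomposable summands of the bimodule $E$ are pairwise orthogonal bricks. Equivalently, $\operatorname{End}_{C^e}E\cong k^N$ for some $N$.

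The kernel has been computed, and the conjecture proved, when $B$ is tame or $C$ is constricted [ARS, ABIS], and when $B$ is cyclically oriented [ABTV]. For general tilted $C$, [ABTV] gives a lower bound on $\dim\mathrm{HH}^1(B)$. That bound is attained exactly when $H^1(C,E)=0$ and the conjecture holds for $C$.

Higher cohomology was computed by Ladkani [L] for representation-finite cluster-tilted algebras, where $\mathrm{HH}^2(B)=0$. It was computed by Valdivieso-Díaz [V] for Jacobian algebras of unpunctured surfaces, which include type $\tilde{\mathbb A}$.

### New results

Let $S=\bigoplus_x ke_x\subseteq C$ be spanned by a complete set of primitive orthogonal idempotents. Let $\mu:C\otimes_SC\to C$ be the multiplication, and put
$$A=\operatorname{End}_{C^e}E,\qquad K(C)=\operatorname{coker}\big(\mu_*:H^1(C,C\otimes_SC)\to\mathrm{HH}^1(C)\big).$$

**Theorem 1.** *Let $\operatorname{gl.dim}C\le2$, with $C$ not necessarily triangular.*

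(a) *The sequence $0\to H^j(B,E)\to\mathrm{HH}^j(B)\xrightarrow{\varphi^j}\mathrm{HH}^j(C)$ is exact for $j=0,1,2$. The maps $\varphi^0$ and $\varphi^1$ are surjective.*

(b) *The algebra $A$ is commutative.*

(c) *The map $\varphi^1$ is a split surjection of Lie algebras, and*
$$\mathrm{HH}^1(B)\cong\mathrm{HH}^1(C)\ltimes\big(A\ltimes H^1(C,E)\big).$$
*Here $A$ and $H^1(C,E)$ are abelian, and $\mathrm{HH}^1(C)$ acts on $A$ by derivations of its associative product.*

(d) $\ker\varphi^2\cong H^2(C,E)\oplus K(C)\oplus\operatorname{Hom}_{C^e}(E\otimes_CE,E)$.

Since $\mathrm{HH}^j(C)=0$ for $j\ge3$, part (a) covers every degree in which $\varphi^j$ can be nonzero. The map $\varphi^2$ need not be surjective, by the last example of [AGST].

For cluster-tilted algebras we compute all the terms in degrees one and two. Let $Q$ be a connected acyclic quiver with $n$ vertices and arrow set $Q_1$. Let $\Lambda=kQ$, let $T=\bigoplus_xT_x$ be a basic tilting $\Lambda$-module, and let $\tau$ be the Auslander–Reiten translation of $D^b(\Lambda)$.

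An object *lies over* the vertex $i$ if it is isomorphic to $\tau^m(e_i\Lambda)[s]$ for some $m,s\in\mathbb Z$. Define:

- $Q_T$, the full subquiver of $Q$ on the vertices over which no $T_x$ lies;
- $\operatorname{cyc}(Q_T)$, its number of arrows, minus its number of vertices, plus its number of connected components;
- $\operatorname{in}(T)$, the number of arrows of the Auslander–Reiten quiver of $D^b(\Lambda)$, counted with multiplicity, that end in $\operatorname{add}T$ and start outside $\operatorname{add}T$.

**Theorem 2.** *Let $C=\operatorname{End}_\Lambda T$ and $B=C\ltimes E$. Put*
$$N=\operatorname{in}(T)-|Q_1|+\operatorname{cyc}(Q_T).$$

(a) *$H^1(C,E)=0$ and $\operatorname{End}_{C^e}E\cong k^N$ as algebras. In particular, the conjecture above is true.*

(b) *$\mathrm{HH}^1(B)\cong\mathrm{HH}^1(kQ)\times k^N$ as Lie algebras, with $k^N$ central.*

(c) *$\mathrm{HH}^2(B)\cong\mathrm{HH}^1(kQ_T)$.*

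**Corollary 3.** *We have $\mathrm{HH}^2(B)=0$ if and only if the underlying graph of $Q_T$ is a forest. This holds for all $T$ if and only if $Q$ is a tree, is of type $\tilde{\mathbb A}$, or has two vertices. In particular, $\mathrm{HH}^2$ vanishes for every tame cluster-tilted algebra, but not for every wild one.*

The proofs use the bimodule $\Omega$ of noncommutative one-forms. The algebra $A$ is its stable endomorphism algebra, and we control endomorphisms of $\Omega$ through the middle terms of Auslander–Reiten triangles.

## 2. Preliminaries

### One-forms

Put $F_{xy}=Ce_x\otimes e_yC$ and $F=C\otimes_SC=\bigoplus_xF_{xx}$. Define $\Omega$ by
$$0\to\Omega\xrightarrow{\iota}F\xrightarrow{\mu}C\to0.\tag{1}$$
This sequence splits on either side, so $\Omega$ is projective on either side.

The map $dc=1\otimes c-c\otimes1$ identifies $\operatorname{Hom}_{C^e}(\Omega,X)$ with the space $\operatorname{Der}_S(C,X)$ of derivations vanishing on $S$. The group $H^1(C,X)$ is the quotient of this space by the inner derivations coming from $\bigoplus_xe_xXe_x$. Also $H^2(C,X)=\operatorname{Ext}^1_{C^e}(\Omega,X)$.

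Underlining denotes morphisms modulo those that factor through a projective. A map $\Omega\to C$ factors through a projective if and only if it factors through $\mu$. Inner derivations factor through $\iota$, hence through a projective. Therefore
$$K(C)=\underline{\operatorname{Hom}}_{C^e}(\Omega,C).\tag{2}$$

### The inverse dualising complex

Since $\operatorname{pd}_{C^e}C=\operatorname{gl.dim}C\le2$ [H2], there is a projective resolution $0\to F_2\to F_1\to F\to C\to0$. Write $(-)^\vee=\operatorname{Hom}_{C^e}(-,C^e)$, and put
$$\theta=\theta_C=(F^\vee\to F_1^\vee\to F_2^\vee)\cong\mathbf R\!\operatorname{Hom}_C(DC,C)[2],$$
in degrees $-2,-1,0$. This is an invertible complex of bimodules, and $-\otimes^{\mathbf L}_C\theta=\nu^{-1}[2]$, where $\nu=-\otimes_C^{\mathbf L}DC$ is the Serre functor.

We have $H^0\theta=E$, so $E$ is an Auslander–Bridger transpose of $\Omega$. There is a triangle
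$$\theta'\to\theta\to E\to\theta'[1],\tag{3}$$
with $\theta'$ concentrated in degrees $\le-1$.

### Trivial extensions

Let $X$ be a $C$-bimodule, viewed as a $B$-bimodule. Cibils, Marcos, Redondo and Solotar [CMRS] proved the following decompositions; see also [AGST, Proposition 3.1 and Lemma 3.3].
$$\begin{aligned}H^0(B,X)&=H^0(C,X),\\ H^1(B,X)&=H^1(C,X)\oplus\operatorname{Hom}_{C^e}(E,X),\\ H^2(B,X)&=H^2(C,X)\oplus\operatorname{Ext}^1_{C^e}(E,X)\oplus\operatorname{Hom}_{C^e}(E\otimes_CE,X).\end{aligned}\tag{4}$$
In each line, the first projection is restriction to $C$.

## 3. Proof of Theorem 1

**Lemma 4.** *We have $\operatorname{Hom}_C(E,C)=0=\operatorname{Ext}^1_C(E,C)$. Restriction $H^j(B,C)\to\mathrm{HH}^j(C)$ is bijective for $j\le2$.*

*Proof.* For $j=0,1$ we have, in $D^b(C)$,
$$\operatorname{Hom}(\theta,C[j])=\operatorname{Hom}(\nu^{-1}C[2],C[j])=H^{j-2}(DC)=0.$$
Also $\operatorname{Hom}(\theta'[1],C[j])=0$ for degree reasons. The first assertion follows from (3).

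The spectral sequence $H^p(C,\operatorname{Ext}^q_C(E,C))\Rightarrow\operatorname{Ext}^{p+q}_{C^e}(E,C)$ now gives $\operatorname{Hom}_{C^e}(E,C)=0=\operatorname{Ext}^1_{C^e}(E,C)$. As a right module, $E\otimes_CE$ is a quotient of a sum of copies of $E$, so it has no nonzero map to $C$. Apply (4). ∎

### Parts (a) and (c)

For a derivation $\xi$ of $C$, define an operator on Hochschild cochains with values in $C\otimes C$ by
$$(L_\xi g)(c_1,\dots,c_j)=(\xi\otimes1+1\otimes\xi)\,g(c_1,\dots,c_j)-\sum_t g(c_1,\dots,\xi c_t,\dots,c_j).$$
Up to sign, this is the operator used in [AGST, Section 3]. It commutes with the differential, because $1+\varepsilon L_\xi$ is transport of structure along the automorphism $1+\varepsilon\xi$ of $C[\varepsilon]/(\varepsilon^2)$. Clearly $[L_\xi,L_\eta]=L_{[\xi,\eta]}$.

The bimodule structure on $E=H^2(C,C\otimes C)$ comes from $c*(u\otimes v)*c'=uc'\otimes cv$, and $L_\xi$ satisfies the Leibniz rule for this action. Hence $\sigma(\xi)=(\xi,L_\xi)$ defines a Lie algebra map $\operatorname{Der}C\to\operatorname{Der}B$.

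If $\xi=[c,-]$, then $L_\xi g-(c*g-g*c)$ is the cochain
$$[c,g(c_1,\dots,c_j)]-\sum_tg(c_1,\dots,[c,c_t],\dots,c_j).$$
This operator on $g$ is null-homotopic, by the homotopy $g\mapsto\sum_t(-1)^tg(c_1,\dots,c_t,c,c_{t+1},\dots)$. So $\sigma([c,-])$ is the inner derivation of $B$ given by $c$.

Thus $\sigma$ induces a Lie algebra section of $\varphi^1$. Taking $c$ central shows that $Z(C)\subseteq Z(B)$, so $\varphi^0$ is also surjective. Part (a) now follows from Lemma 4 and the long exact sequence of $0\to E\to B\to C\to0$.

Grade $B$ with $C$ in degree $0$ and $E$ in degree $1$. Every derivation is a sum of homogeneous derivations, and these are as follows.

- In degree $-1$ they are bimodule maps $E\to C$, hence zero.
- In degree $0$ they are uniquely of the form $\sigma(\xi)+f$, with $f\in A$ extended by zero on $C$.
- In degree $1$ they are the derivations $C\to E$.

In particular, all derivations preserve $E$, so $\varphi^1$ is a Lie algebra map. The inner derivations form $\sigma(\operatorname{Inn}C)\oplus0\oplus\operatorname{Inn}(C,E)$. This gives the semidirect product in (c).

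Two derivations of degree one commute. The bracket on $A$ is the commutator, which vanishes by (b), proved next. Finally, $\xi$ acts on $A$ by the algebra derivation $[L_\xi,-]$.

### Part (b)

By Lemma 4, $E$ has no nonzero map to a projective bimodule. Transposition is a duality on stable categories [AB], so
$$A\cong\underline{\operatorname{End}}_{C^e}(\Omega)^{\mathrm{op}}.\tag{5}$$

We use an Eckmann–Hilton argument. Tensoring (1) with $\Omega$ on either side gives extensions
$$\epsilon:\ 0\to\Omega\otimes_C\Omega\to\Omega\otimes_SC\to\Omega\to0,$$
$$\epsilon':\ 0\to\Omega\otimes_C\Omega\to C\otimes_S\Omega\to\Omega\to0.$$
Their classes in $H^2(C,\Omega\otimes_C\Omega)$ are represented by the coboundaries of the lifts $c\mapsto dc\otimes1$ and $c\mapsto1\otimes dc$ of $d$. These coboundaries are $(a,b)\mapsto da\otimes db$ and $(a,b)\mapsto-da\otimes db$. So $\epsilon'=-\epsilon$.

Let $f,g\in\operatorname{End}_{C^e}\Omega$. Naturality of the first sequence gives $f^*\epsilon=(f\otimes1)_*\epsilon$. Naturality of the second gives $g^*\epsilon=(1\otimes g)_*\epsilon$. Hence
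$$f^*g^*\epsilon=(f\otimes g)_*\epsilon=g^*f^*\epsilon.$$
Thus $fg-gf$ factors through $\Omega\otimes_SC$, which is a projective bimodule. By (5), $A$ is commutative.

### Part (d)

By (a) and (4), it suffices to show that $\operatorname{Ext}^1_{C^e}(E,E)\cong K(C)$. In $D^b(C^e)$, the triangle (3) gives an exact sequence
$$0\to\operatorname{Ext}^1_{C^e}(E,E)\to\operatorname{Hom}(\theta,E[1])\xrightarrow{H^{-1}}\operatorname{Hom}_{C^e}(H^{-1}\theta,E).$$

We claim that the last map is zero. Since $\theta$ is a complex of projectives in degrees $\ge-2$, we have $\operatorname{Hom}(\theta,\theta'[2])=0$. So every morphism $\theta\to E[1]$ lifts to $\theta\to\theta[1]$.

As $\theta$ is invertible, the lift has the form $\xi\otimes^{\mathbf L}_C\theta$ for some $\xi:C\to C[1]$. As a morphism in $D^b(C)$, $\xi$ is zero, because $C$ is projective. Therefore $\xi\otimes^{\mathbf L}_C\theta$ is zero in $D^b(C)$ and vanishes on cohomology. This proves the claim.

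It follows that
$$\operatorname{Ext}^1_{C^e}(E,E)\cong\operatorname{Hom}(\theta,E[1])\cong\operatorname{Tor}_1^{C^e}(E,C)\cong\underline{\operatorname{Hom}}_{C^e}(\Omega,C)=K(C).$$
The second isomorphism uses $\operatorname{Hom}_{C^e}(P^\vee,E)=E\otimes_{C^e}P$ for projective $P$. The third is the formula $\operatorname{Tor}_1(\operatorname{Tr}X,Y)=\underline{\operatorname{Hom}}(X,Y)$ of [AB]. ∎

## 4. One-forms and Auslander–Reiten triangles

In this section $C$ is triangular. Put $P_x=e_xC$ and $I_x=D(Ce_x)$. Let $\chi_x:C\to k$ be the character at $x$, and let $k_x$ be the corresponding simple left or right module.

Let $w:P_x\to k_x\to I_x$ be the canonical map, and put
$$M_x=(P_x\xrightarrow{w}I_x)$$
in degrees $0,1$. This complex is the middle term of the Auslander–Reiten triangle ending at $P_x$ [H1]. Its cohomology modules are $\operatorname{rad}P_x$ and $\bar I=I_x/k_x=D(\operatorname{rad}Ce_x)$. Neither is supported at $x$.

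Write $\Delta_x:\Omega\to F_{xx}$ for the $x$-component of $\iota$.

**Lemma 5.**

(a) *There is a linear isomorphism $\Phi_x:\operatorname{Hom}_{C^e}(\Omega,F_{xx})\to\operatorname{End}_{D^b(C)}M_x$. If $C$ is graded with $S$ in degree zero, then $\Phi_x$ preserves degrees.*

(b) *If $f\in\operatorname{End}_{C^e}\Omega$ is nilpotent, so is $\Phi_x(\Delta_xf)$.*

(c) *The multiplicity of $F_{xy}$ as a direct summand of $\Omega$ equals that of $P_y$ in $M_x$.*

*Proof.* Consider the complex
$$\widetilde M=\big(I_x\otimes_C\Omega\xrightarrow{\partial}\bar I\otimes_SC\big),\qquad\partial(\lambda\otimes dc)=\bar\lambda\otimes c-\overline{\lambda c}\otimes1,$$
in degrees $0,1$. The map $\partial$ is the composite $I_x\otimes_C\Omega\twoheadrightarrow\bar I\otimes_C\Omega\hookrightarrow\bar I\otimes_SC$. So its kernel is $k_x\otimes_C\Omega=\operatorname{rad}P_x$ and its cokernel is $\bar I$.

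Since $F_{xy}=\operatorname{Hom}_k(I_x,P_y)$, bimodule maps $\delta:\Omega\to F_{xy}$ correspond to module maps
$$\hat\delta:I_x\otimes_C\Omega\to P_y,\qquad \hat\delta(\lambda\otimes\omega)=(\lambda\otimes1)\delta(\omega).$$
If $e_xCe_y\ne0$, then $\bar I$ and $P_y$ have disjoint supports. The projective module $\bar I\otimes_SC$ then has no nonzero map to $P_y$. Consequently $\delta\mapsto\hat\delta$ gives
$$\operatorname{Hom}_{C^e}(\Omega,F_{xy})\cong\operatorname{Hom}_{D^b(C)}(\widetilde M,P_y)\qquad\text{if }e_xCe_y\neq0.\tag{6}$$

Take $y=x$. Neither $\ker\partial$ nor $\operatorname{coker}\partial$ has a nonzero map to the injective module $I_x$. So there is a unique $v:\bar I\otimes_SC\to I_x$ with $v\partial=w\hat\delta$. We obtain a chain map $\kappa(\delta)=(\hat\delta,v):\widetilde M\to M_x$.

On $H^0$, this map is $k_x\otimes_C\delta$. To compute it on $H^1$, let $c\in\operatorname{rad}Ce_x$. Then $\overline{\lambda c}=0$, and so
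$$v(\bar\lambda\otimes1)(c)=v(\bar\lambda\otimes c)(e_x)=\big(w\hat\delta(\lambda\otimes dc)\big)(e_x)=(\lambda\otimes\chi_x)\delta(dc).$$
Under $\Omega\otimes_Ck_x=\operatorname{rad}Ce_x$, the element $dc\otimes1$ corresponds to $-c$. Thus $H^1\kappa(\delta)$ is minus the $k$-dual of $\delta\otimes_Ck_x$.

In particular, $\kappa(\Delta_x)$ induces $1$ on $H^0$ and $-1$ on $H^1$, so it is a quasi-isomorphism. Define
$$\Phi_x(\delta)=\kappa(\delta)\,\kappa(\Delta_x)^{-1}.$$

(a) We have $\operatorname{Hom}(\widetilde M,I_x[j])=0$ for all $j$. So composing with $M_x\to P_x$ gives an isomorphism $\operatorname{Hom}(\widetilde M,M_x)\cong\operatorname{Hom}(\widetilde M,P_x)$, which sends $\kappa(\delta)$ to $\hat\delta$. By (6), $\Phi_x$ is bijective. Every step respects gradings.

(b) The endomorphism $\Phi_x(\Delta_xf)$ acts on $H^0$ as $k_x\otimes f$, and on $H^1$ as the dual of $f\otimes k_x$. Hence some power of it vanishes on cohomology. By Fitting's lemma it is nilpotent.

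(c) Both $F_{xy}$ and $P_y$ have endomorphism ring $k$. The two multiplicities are therefore the ranks of the composition pairings
$$e_x\Omega e_y\times\operatorname{Hom}(\Omega,F_{xy})\to k,\qquad(k_x\otimes_C\Omega)e_y\times\operatorname{Hom}(\widetilde M,P_y)\to k.$$
The first pairing takes the same value on $(\omega,\delta)$ as the second on $(1\otimes\omega,\hat\delta)$, and $\omega\mapsto1\otimes\omega$ is surjective. If $e_xCe_y\ne0$, the ranks agree by (6). Otherwise $(k_x\otimes_C\Omega)e_y=(\operatorname{rad}P_x)e_y=0$, and both pairings vanish. ∎

## 5. Traces over a path algebra

For indecomposable $X\in D^b(\Lambda)$, let $\tau X\to M(X)\to X\to\nu X$ be the Auslander–Reiten triangle. Let $m(X)$ be the number of indecomposable summands of $M(X)$, counted with multiplicity.

A module is *exceptional* if it is indecomposable and has no self-extensions. Its endomorphism ring is then $k$ [HR]. An indecomposable module that lies over no vertex is regular.

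### Gradings

Grade $\Lambda$ by $\Gamma=\mathbb Z^{Q_1}$, giving a path $p$ the sum $|p|$ of its arrows as its degree. Morphism spaces between bounded complexes of finite dimensional graded modules are $\Gamma$-graded. Duals, derived tensor products, derived Homs and their canonical isomorphisms all respect these gradings.

Every exceptional module has a basis whose coefficient quiver is a tree [R2]. Assigning degrees along this tree makes it a graded module. Objects lying over a vertex are also gradable.

If $\operatorname{End}X=k$, any two gradings of $X$ differ by a shift, because an isomorphism between them spans a one-dimensional graded space. Moreover $\operatorname{Hom}(X,\nu X)=D\operatorname{End}X$ lies in degree zero, so $M(X)$ is graded. The resulting gradings of $\operatorname{End}M(X)$ and $\operatorname{Hom}(\tau X,X)$ do not depend on any choice, and they are preserved by $\tau$ and $[1]$.

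The derivations of $\Lambda$ that vanish on the vertices have a basis $\partial_{a,p}$, indexed by an arrow $a$ and a parallel path $p$. The derivation $\partial_{a,p}$ sends $a$ to $p$ and all other arrows to zero, and has degree $|p|-|a|$. If $p\ne a$, this degree is nonzero and determines $(a,p)$, because $Q$ is acyclic. The inner derivations that vanish on the vertices form an $(n-1)$-dimensional subspace in degree zero.

### Traces

Put $Y^*=\mathbf R\!\operatorname{Hom}_\Lambda(Y,\Lambda)$. Since $Y^*\otimes Y'=\operatorname{Hom}_k(\nu Y,Y')$ and $\tau=\nu[-1]$, there is a natural isomorphism
$$H^1(\Lambda,Y^*\otimes Y')\cong\operatorname{Hom}(\tau Y,Y').\tag{7}$$
Evaluation $Y^*\otimes Y\to\Lambda$ therefore induces a version of the Hattori–Stallings trace,
$$\operatorname{tr}_Y:\operatorname{Hom}(\tau Y,Y)\to\mathrm{HH}^1(\Lambda).$$
It preserves degrees when $Y$ is graded.

For $u:Y'\to Y$ we have $\mathrm{ev}_Y(1\otimes u)=\mathrm{ev}_{Y'}(u^*\otimes1)$. Hence
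$$\operatorname{tr}_Y(u\circ g)=\operatorname{tr}_{Y'}(g\circ\tau u)\qquad\text{for all }g:\tau Y\to Y'.\tag{8}$$
Taking $g=1_{\tau Y}$ shows that the trace is invariant under $\tau$. Formula (8) also shows that the trace on a direct sum is the sum of the traces of the diagonal components. The shift changes traces by at most a sign.

**Lemma 6.** *Let $X$ lie over $i$. Here a path passes through $i$ if $i$ is one of its vertices, endpoints included.*

(a) *$(\operatorname{End}M(X))_0\cong k^{m(X)}$ as algebras.*

(b) *The image of $\operatorname{tr}_X$ is spanned by the classes of the $\partial_{a,p}$ with $p$ passing through $i$.*

(c) *Let $\gamma\ne0$. Then $\operatorname{Hom}(\tau X,X)_\gamma=0$ unless $\gamma=|p|-|a|$ for such a pair $(a,p)$. In that case the space is one-dimensional and $\operatorname{tr}_X$ is injective on it.*

*Proof.* We may assume $X=e_i\Lambda$. The derivations $\Lambda\to\Lambda e_i\otimes e_i\Lambda$ that vanish on the vertices have a basis indexed by the pairs $(a,p)$ with $p$ passing through $i$. If $p=p'p''$ is the factorisation at $i$, the corresponding derivation sends $a$ to $p'\otimes p''$ and the other arrows to zero.

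Multiplication sends this derivation to $\partial_{a,p}$. The inner derivations lie in degree zero. This proves (b) and (c).

The basis elements of degree zero correspond to the arrows incident with $i$. By Lemma 5(a), applied to $\Lambda$, their number is $\dim(\operatorname{End}M(X))_0$. Since $\Lambda$ is hereditary, $M(X)$ is the sum of its shifted cohomology modules, also in the graded derived category. Up to shifts of grading,
$$M(X)\cong\bigoplus_{a:i\to j}e_j\Lambda\ \oplus\bigoplus_{a:j\to i}D(\Lambda e_j)[-1].$$
The projections onto these summands therefore form a basis of $(\operatorname{End}M(X))_0$. This proves (a). ∎

The first assertion of the next lemma is essentially known from work of Hoshino and Kerner; see [Ke]. We prove both assertions by adapting the argument of [HR, Lemma 4.1].

**Lemma 7.** *Let $X$ be regular and exceptional. Then $\operatorname{End}M(X)\cong k^{m(X)}$, concentrated in degree zero, and $\operatorname{tr}_X=0$.*

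*Proof.* Let $0\ne g:\tau X\to X$. On regular modules, $\tau=D\operatorname{Ext}^1(-,\Lambda)$ preserves injections and $\tau^{-1}=\operatorname{Ext}^1(D\Lambda,-)$ preserves surjections.

If $g$ were injective, all $\tau^jg$ with $j\ge0$ would be injective. By dimension, one of them would be bijective. Then $X\cong\tau X$, contradicting $\operatorname{Hom}(X,\tau X)=D\operatorname{Ext}^1(X,X)=0$. Dually, $g$ is not surjective.

Factor $g$ as $\tau X\xrightarrow{g'}U\xrightarrow{u}X$, with $U$ its image. Since $\Lambda$ is hereditary, the sequence $0\to U\to X\to X/U\to0$ is the pushout along $g'$ of a sequence $0\to\tau X\to L\to X/U\to0$. This gives an exact sequence
$$0\to\tau X\to U\oplus L\to X\to0,\tag{9}$$
whose components at $U$ are $g'$ and $u$. It does not split, because $U\neq0$ has smaller dimension than each of the indecomposable modules $X$ and $\tau X$. Since $\operatorname{Ext}^1(X,\tau X)=D\operatorname{End}X=k$, it is almost split.

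Fix an almost split sequence $0\to\tau X\xrightarrow{\alpha}M(X)\xrightarrow{\beta}X\to0$. By (9), every map $\tau X\to X$ is a scalar multiple of $\beta e\alpha$ for some idempotent $e\in\operatorname{End}M(X)$.

Suppose $\beta h\alpha=0$ with $h\in\operatorname{End}M(X)$. Then $h\alpha=\lambda\alpha$ for a scalar $\lambda$, so $h-\lambda=h'\beta$ for some $h':X\to M(X)$. The sequence does not split, so $\beta h'=0$. Thus $h'$ factors through $\tau X$ and is zero. Hence $h$ is a scalar.

It follows that every endomorphism of $M(X)$ has the form $\lambda+\lambda'e$ with $e$ idempotent. So $\operatorname{End}M(X)$ has no nonzero nilpotent elements, and is isomorphic to $k^{m(X)}$. Homogeneous elements of nonzero degree are nilpotent, so this algebra lies in degree zero.

We prove $\operatorname{tr}_X=0$ by induction on $\dim X$. The module $U$ is regular by (9). A nonzero map $h:U\to\tau U$ would give a nonzero, non-injective endomorphism $(\tau u)hg'$ of $\tau X$, which is impossible. So the indecomposable summands of $U$ are regular, exceptional and smaller than $X$. By (8) and induction,
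$$\operatorname{tr}_X(g)=\operatorname{tr}_U(g'\circ\tau u)=0.\qquad∎$$

## 6. Proof of Theorem 2

The algebra $C=\operatorname{End}_\Lambda T$ is connected, triangular and of global dimension at most two [HR]. Choose a grading on each $T_x$. Then $C$ is $\Gamma$-graded, with $S$ in degree zero.

The equivalence $-\otimes_C^{\mathbf L}T$ sends $P_x$ to $T_x$ and $M_x$ to $M(T_x)$. By Rickard [Ri], the functor
$$T^*\otimes^{\mathbf L}_C-\otimes^{\mathbf L}_CT:\ D^b(C^e)\to D^b(\Lambda^e)$$
is an equivalence compatible with tensor products. It sends $C$ to $\Lambda$ and $DC$ to $D\Lambda$, hence $\theta_C$ to $\theta_\Lambda$. It also sends $F_{xy}$ to $T_x^*\otimes T_y$, and $\mu$ to evaluation.

Using (7), we obtain graded identifications
$$\mathrm{HH}^j(C)=\mathrm{HH}^j(\Lambda),\qquad H^1(C,F_{xy})=\operatorname{Hom}(\tau T_x,T_y),\qquad\mu_*=\sum_x\operatorname{tr}_{T_x}.\tag{10}$$

### Step 1. The spaces $H^1(C,E)$, $H^2(C,E)$ and $E\otimes_CE$ vanish

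The complex $\theta_\Lambda$ has cohomology in degrees $\le-1$, and $\operatorname{pd}_{\Lambda^e}\Lambda\le1$. So for $j\ge1$,
$$H^j(C,\theta_C)=H^j(\Lambda,\theta_\Lambda)=0.$$
Also $H^{j+1}(C,\theta')=0$ for $j\geq1$, because $\operatorname{pd}_{C^e}C\le2$. The triangle (3) gives $H^j(C,E)=0$ for $j\ge1$.

The vanishing of $E\otimes_CE$ is well known. Indeed,
$$E\otimes_CE=H^0(\theta_C\otimes_C^{\mathbf L}\theta_C)=\operatorname{Hom}(T,\ T\otimes_\Lambda^{\mathbf L}\theta_\Lambda\otimes_\Lambda^{\mathbf L}\theta_\Lambda)=0,$$
since the target has cohomology in degrees $\le-2$ and $\operatorname{pd}T\le1$.

### Step 2. Proof of (c)

We have $\mathrm{HH}^2(C)=\mathrm{HH}^2(\Lambda)=0$. So Theorem 1(d) and Step 1 give $\mathrm{HH}^2(B)\cong K(C)$.

By (10) and Lemmas 6(b) and 7, $K(C)$ is the quotient of $\mathrm{HH}^1(\Lambda)$ by the classes of those $\partial_{a,p}$ for which $p$ passes through a vertex outside $Q_T$. The remaining $\partial_{a,p}$ form the corresponding basis for $kQ_T$. The inner derivation $[e_i,-]$ maps to its counterpart for $kQ_T$ if $i\in Q_T$, and to zero otherwise. Hence
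$$K(C)\cong\mathrm{HH}^1(kQ_T)\quad\text{as graded spaces.}\tag{11}$$

### Step 3. The algebra $\underline{\operatorname{End}}_{C^e}\Omega$ is concentrated in degree zero

Let $G=C\otimes_SC\otimes_SC$. This is a projective bimodule, with a surjection $\pi:G\to\Omega$ given by $c\otimes u\otimes c'\mapsto c(du)c'$. Let $W$ be the cokernel of $(\iota\pi)_*:H^1(C,G)\to H^1(C,F)$. By (10),
$$W=\bigoplus_x\operatorname{Hom}(\tau T_x,T_x)\Big/\big\langle\, u\circ g-g\circ\tau u\ :\ g:\tau T_x\to T_y,\ u:T_y\to T_x\,\big\rangle .$$

**Claim.** *For $\gamma\ne0$, the trace $W_\gamma\to\mathrm{HH}^1(\Lambda)_\gamma$ is injective.*

By Lemma 5(a), $\operatorname{Hom}(\tau T_x,T_x)=H^1(C,F_{xx})$ is a graded quotient of $\operatorname{End}M(T_x)$. So by Lemma 7, regular summands contribute nothing to $W_\gamma$.

By Lemma 6(c), we may therefore assume that $\gamma=|p|-|a|$ with $p\ne a$ parallel to $a$. Then $W_\gamma$ is spanned by the lines $\operatorname{Hom}(\tau T_x,T_x)_\gamma$ for which $T_x$ lies over a vertex of $p$. The trace is injective on each line. It suffices to show that any two of these lines have the same image in $W$.

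Write $p=b_1\cdots b_l$, with successive vertices $i_0,\dots,i_l$, and put $\ell=l+1$. Define objects $X_t$ for $t\in\mathbb Z$ by
$$X_t=e_{i_{l-t}}\Lambda\quad(0\le t\le l),\qquad X_{t-\ell}=\tau X_t.$$
The arrows of $p$ give maps $X_0\to X_1\to\dots\to X_l$. By (7), the derivation sending $a$ to $e_{i_0}\otimes e_{i_l}$ and all other arrows to zero gives a map $X_{-1}=\tau X_l\to X_0$. Applying powers of $\tau$, we get homogeneous maps $X_t\to X_{t+1}$ for all $t$.

Let $c_t:\tau X_t\to X_t$ be the composite of $\ell$ consecutive maps. It has degree $\gamma$. The trace of $c_l$ is the nonzero class of $\partial_{a,p}$. By (8), all the $c_t$ have the same trace, so they are all nonzero.

We also need
$$\operatorname{Hom}(X_t,X_{t'})\ne0\qquad\text{whenever }t\le t'.\tag{12}$$
After applying a power of $\tau$, assume $0\le t\le l$. If $t'\le l$, a subpath of $p$ gives a nonzero map. Otherwise the space is $\operatorname{Hom}(e_i\Lambda,\tau^{-m}e_j\Lambda)$, with $m\ge1$ and $i,j$ on $p$.

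The quiver $Q$ is not Dynkin, so this space is $e_j\Pi_me_i$, where $\Pi$ is the preprojective algebra graded by the number of reversed arrows [R3]. Set all arrows of the double quiver equal to zero except $b_1,\dots,b_l$ and the reversed arrow $a^*$. This kills the preprojective relations. Thus $\Pi$ maps onto the path algebra of the oriented cycle $b_1\cdots b_la^*$, and $e_j\Pi_me_i\ne0$. This proves (12).

Now let $T_y\cong X_t[s]$ and $T_x\cong X_{t'}[s']$, where we may assume $t\le t'$. By (12), $\operatorname{Hom}(T_y,T_x[s-s'])\ne0$. Since $T$ is tilting, $s=s'$. Next,
$$\operatorname{Hom}(X_t,X_{t'-\ell})\cong\operatorname{Hom}(T_y,\tau T_x)=D\operatorname{Ext}^1(T_x,T_y)=0.$$
By (12), this forces $t'-\ell<t\le t'$.

So $c_{t'}=u\circ g$, where $g:\tau X_{t'}\to X_t$ and $u:X_t\to X_{t'}$ are composites in the chain. Moreover $g\circ\tau u=c_t$. After shifting by $s$, the maps $c_{t'}$ and $c_t$ span the two lines in question, and they agree in $W$. This proves the Claim.

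Finally, let $f\in\operatorname{End}_{C^e}\Omega$ have degree $\gamma\ne0$. Since $\mu\iota f=0$, the Claim shows that $\iota f$ has class zero in $W$. So $\iota f-\iota\pi h$ is an inner derivation for some $h:\Omega\to G$ of degree $\gamma$.

The inner derivations in $\operatorname{Der}_S(C,F)$ come from $\bigoplus_xe_xFe_x=\bigoplus_xk(e_x\otimes e_x)$, and so have degree zero. Hence $f=\pi h$, which factors through a projective.

### Step 4. Proof of the conjecture

Let $R=(\operatorname{End}_{C^e}\Omega)_0$, and let $f\in R$ be nilpotent. By Lemma 5, $\Phi_x(\Delta_xf)$ is a nilpotent element of $(\operatorname{End}M(T_x))_0$. By Lemmas 6(a) and 7, that algebra is $k^{m(T_x)}$.

So $\Delta_xf=0$ for every $x$, and therefore $f=0$. Thus $R$ has no nonzero nilpotent elements, and $R\cong k^r$ for some $r$. By Step 3 and (5), $A$ is a quotient of $R$. Hence $A$ is a product of copies of $k$.

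### Step 5. The number of factors

By (1) and (2), there is a graded exact sequence
$$0\to\operatorname{End}_{C^e}\Omega\to\bigoplus_x\operatorname{Hom}_{C^e}(\Omega,F_{xx})\to\operatorname{Der}_S(C,C)\to K(C)\to0.$$
We count dimensions in degree zero.

- The first term has dimension $r$.
- The second has dimension $\sum_xm(T_x)$, by Lemmas 5–7.
- The third has dimension $(n-1)+\dim\mathrm{HH}^1(\Lambda)_0=|Q_1|$, since $C$ is connected and triangular.
- The fourth has dimension $\operatorname{cyc}(Q_T)$, by (11).

Therefore
$$r=\sum_xm(T_x)-|Q_1|+\operatorname{cyc}(Q_T).\tag{13}$$

The primitive idempotents of $R$ give a decomposition $\Omega=\Omega_1\oplus\dots\oplus\Omega_r$ with $(\operatorname{End}\Omega_j)_0=k$. Each $\Omega_j$ is indecomposable as an ungraded bimodule. Indeed, its homogeneous endomorphisms of nonzero degree are nilpotent. A product of two of them that has degree zero is a non-invertible scalar, hence zero. They therefore span an ideal of codimension one, which is nilpotent because it is spanned by nilpotent elements.

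The identity of $\Omega_j$ vanishes in $\underline{\operatorname{End}}\,\Omega$ exactly when $\Omega_j$ is projective. By Lemma 5(c), the number of projective $\Omega_j$ equals the number of indecomposable summands of $\bigoplus_xM(T_x)$ that lie in $\operatorname{add}T$. This number is $\sum_xm(T_x)-\operatorname{in}(T)$. Subtracting it from (13) gives
$$\dim A=\operatorname{in}(T)-|Q_1|+\operatorname{cyc}(Q_T)=N.$$
Together with Steps 1 and 4, this proves (a).

### Step 6. Proof of (b)

By Theorem 1(c) and part (a), $\mathrm{HH}^1(B)\cong\mathrm{HH}^1(C)\ltimes k^N$. The associative algebra $k^N$ has no nonzero derivations, so this product is direct. Derived equivalences preserve the Lie algebra $\mathrm{HH}^1$ [K], so $\mathrm{HH}^1(C)\cong\mathrm{HH}^1(kQ)$. ∎

### Proof of Corollary 3

The basis $\partial_{a,p}$ shows that $\mathrm{HH}^1(kQ_T)=0$ exactly when $Q_T$ is a forest. This always holds if $Q$ is a tree.

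By Ringel [R1], $kQ$ has a regular tilting module if and only if $Q$ is wild and has at least three vertices. So if $Q$ is of type $\tilde{\mathbb A}$ or has two vertices, then $Q_T$ is a proper full subquiver of $Q$, and hence a forest.

Every other quiver that is not a tree is wild with at least three vertices. For a regular tilting module $T$ we then have $Q_T=Q$, and so $\mathrm{HH}^2(B)\cong\mathrm{HH}^1(kQ)\ne0$. ∎

## 7. An example with $\mathrm{HH}^2(B)\neq0$

Let $C$ have quiver $1\rightrightarrows2\rightrightarrows3$, with arrows $a_1,a_2$ and $b_1,b_2$, and relations
$$a_1b_2=a_2b_1=a_1b_1-a_2b_2=0.$$
This is the one-point extension of the Kronecker algebra by its non-simple indecomposable injective module. It is tilted, with complete slice $\{\operatorname{rad}P_1,\ P_1,\ k_2\}$.

A derivation of $C$ vanishing on $S$ is a pair of $2\times2$ matrices that preserves, infinitesimally and up to a scalar, the nondegenerate pairing given by multiplication. These pairs form a space of dimension $5$. The inner ones form a subspace of dimension $2$, so $\dim\mathrm{HH}^1(C)=3$.

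For $x=1,3$, the complex $M_x$ is a shifted brick, so $\operatorname{Hom}(\Omega,F_{xx})=k\Delta_x$ by Lemma 5. An element of $\operatorname{Hom}(\Omega,F_{22})$ is a pair of matrices $(f,g)$ with $f\rho+\rho g^{\mathsf t}=0$ for every traceless matrix $\rho$. This forces $f=-g$ to be a scalar, so this space is $k\Delta_2$.

Each $\Delta_x$ is inner, so $H^1(C,F)=0$. Hence
$$\mathrm{HH}^2(B)\cong K(C)=\mathrm{HH}^1(C)\cong k^3.$$
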